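\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amsfonts, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ass}[thm]{Assumption}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\avg}[1]{\langle #1 \rangle}
\DeclareMathOperator*{\osc}{osc}

\title{Regularity and speed of Michelson--Sivashinsky flames}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Michelson--Sivashinsky equation has global smooth solutions in every dimension, with no smallness condition on the data. In a periodic box, the slope and the speed of the front are eventually bounded by powers of the logarithm of the period. In one dimension, we show that every periodic solution has an asymptotic speed, we list its possible values, and we find that it never exceeds $1/2$. We also show that the one dimensional attractor consists of pole solutions, and we compute its dimension exactly. The proofs start from a De Giorgi iteration on the levels of the slope, in which the gain at each step is supplied by the first order nonlinearity.
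\end{abstract}

\maketitle

\section{Introduction}

This article concerns the Michelson--Sivashinsky equation
\begin{equation} \label{e:MS}
\varphi_t + \frac 12 |\nabla \varphi|^2 = \Delta \varphi + \Lambda \varphi \quad \text{in } (0,\infty) \times \R^d, \qquad \Lambda = (-\Delta)^{1/2}.
\end{equation}
It was introduced in \cite{sivashinsky1977} and \cite{michelson1977}, and it is the basic weakly nonlinear model for the hydrodynamic instability of a premixed flame. The flame is the graph of $\varphi$, so a flame in three dimensional space corresponds to $d=2$. The term $\Lambda \varphi$ represents the Darrieus--Landau instability. It has the sign of a backward diffusion, and it makes every frequency $0<|\xi|<1$ linearly unstable.

In order to allow for perturbations of the incoming flow, we state our first result for the forced equation
\begin{equation} \label{e:MS-forced}
\varphi_t + \frac 12 |\nabla \varphi|^2 = \Delta \varphi + \Lambda \varphi + g, \qquad \varphi(0,\cdot) = \varphi_0.
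\end{equation}
We call a function \emph{smooth} if it is bounded, together with each of its derivatives, on every compact interval of time.

\begin{ass} \label{a:data}
The functions $\varphi_0$ and $g$ are smooth, and $|g| + |\nabla g| \leq 1$.
\end{ass}

When $d=1$, the slope $u = \varphi_x$ solves a Burgers equation with a linear source. The nonlinear term conserves the $L^2$ norm of $u$, and energy methods give global solutions and a compact attractor (see \cite{granero2015}). When $d \geq 2$ this conservation is lost. The usual substitute, the maximum principle for $\nabla \varphi$, is destroyed by the term $\Lambda \varphi$. Ibdah \cite{ibdah2021} obtained global regularity in any dimension for a modified equation, in which $\Lambda$ is replaced by an operator of order strictly less than one. To our knowledge, the question has remained open for \eqref{e:MS} itself in every dimension $d \geq 2$. Our first main result answers it.

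\begin{thm} \label{t:intro-global}
Let $d \geq 1$ and let Assumption \ref{a:data} hold. Then \eqref{e:MS-forced} has a unique smooth solution in $[0,\infty) \times \R^d$. With $A_0 = 3 + \osc \varphi_0$, it satisfies
\begin{equation} \label{e:bound-whole-space}
\|\nabla \varphi(t)\|_{L^\infty} \leq C \left( \sqrt{A_0/t} + \log^3 (A_0+t) \right).
\end{equation}
If $\varphi_0$ and $g$ have period $L \geq 3$ in each space variable, then also
\begin{equation} \label{e:bound-periodic}
\|\nabla \varphi(t)\|_{L^\infty} \leq C \left( \frac Lt + \log^3 L \right), \qquad \limsup_{t \to \infty} \frac{\|\varphi(t)\|_{L^\infty}}{t} \leq C \log^4 L.
\end{equation}
The constant $C$ depends on $d$ only.
\end{thm}

The last quantity in \eqref{e:bound-periodic} is the extra speed that the flame gains by wrinkling. Its dependence on $L$ has been studied mostly for $d=1$, where \eqref{e:MS} has a family of special solutions. Let $\kappa = 2\pi/L$. We write $\mathcal P_n$ for the set of functions of the form
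\begin{equation} \label{e:poles}
x \mapsto c - 2 \sum_{j=1}^{n'} \log \big( \cosh (\kappa y_j) - \cos \kappa (x-x_j) \big), \qquad 0 \leq n' \leq n, \quad c, x_j \in \R, \quad y_j > 0.
\end{equation}
Each $\mathcal P_n$ is invariant under \eqref{e:MS}. The solutions that it contains are called \emph{pole solutions}. They were found by Lee and Chen \cite{lee1982} and by Thual, Frisch and H\'enon \cite{thual1985}. Steady fronts with $n$ pairs of poles travel at the speed $2\kappa n (1-\kappa n)$, which is at most $1/2$.

It has long been debated whether pole solutions describe the general solution at large times. In wide domains, computed fronts keep producing new wrinkles and move faster than the steady ones (see \cite{gutman1990}, \cite{rahibe1996} and \cite{olami1997}). In \cite{olami1997}, the speed in the presence of noise is fitted with a power of $L$. On the other hand, Vaynblat and Matalon \cite{vaynblat2000} showed that there is a linearly stable steady pole solution for each $L$, and the excess speed is commonly attributed to the amplification of noise and round-off errors (see \cite{joulin1989} and \cite{karlin2002}). A linear analysis cannot exclude faster solutions far from the steady ones. Our second main result excludes them.

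Let $N$ be the number of unstable wave numbers, that is, the number of integers $n \geq 1$ with $\kappa n < 1$.

\begin{thm} \label{t:intro-speed}
Let $d=1$ and let $\varphi$ be a smooth solution of \eqref{e:MS} with period $L \geq 3$. Then the limits
\[ V = -\lim_{t \to \infty} \frac{\varphi(t,x)}{t} = \lim_{T \to \infty} \frac 1 {2TL} \int_0^T \int_0^L \varphi_x^2 \dd x \dd t \]
exist and agree, and
\[ V = 2 \kappa n (1-\kappa n) \qquad \text{for some } n \in \{0,1,\dots,N\}. \]
Each of these values occurs for some solution. In particular $V \leq 1/2$, regardless of $L$ and of the initial data.
\end{thm}

Thus, without forcing, the speed of a one dimensional front saturates. With a forcing as in Assumption \ref{a:data}, Theorem \ref{t:intro-global} shows that it cannot grow like a power of $L$, in any dimension. For bounds on the corresponding average for the Kuramoto--Sivashinsky equation, see \cite{goldman2015} and \cite{ingimarson2026}.

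Our third main result says that pole solutions account for all of the long time dynamics. Let $\mathcal A_L$ be the set of slopes $\varphi_x(0,\cdot)$ of the smooth $L$-periodic solutions that are defined for all $t \in \R$. These solutions have uniformly bounded slopes by \eqref{e:bound-periodic}, so $\mathcal A_L$ is the global attractor of the equation for $\varphi_x$.

\begin{thm} \label{t:intro-attractor}
Let $d=1$ and $L \geq 3$. Every smooth $L$-periodic solution of \eqref{e:MS} defined for all $t \in \R$ takes values in $\mathcal P_N$. The Hausdorff dimension of $\mathcal A_L$, in the uniform norm, equals $2N$. If $L$ is not a multiple of $2\pi$, then for every smooth $L$-periodic solution the uniform distance from $\varphi(t)$ to $\mathcal P_N$ decays exponentially as $t \to \infty$.
\end{thm}

Some questions are not settled here. We do not claim that the powers of the logarithm in Theorem \ref{t:intro-global} are optimal, and we do not know if the speed is bounded independently of $L$ when $d \geq 2$. We also do not prove that one dimensional solutions converge to steady fronts.

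Our starting point is an idea of Silvestre \cite{silvestre2019}. He observed that the first step of the method of De Giorgi \cite{degiorgi1957} can be carried out for scalar conservation laws, with no diffusion at all. The truncations $(u-k)_+$ are subsolutions, and the regularizing effect of the nonlinear flux makes the truncation at one level small in terms of the truncation at a slightly lower level. Iterating, he bounds $\|u\|_{L^\infty}$ by a fractional power of a weak norm. Such a bound is well suited to \eqref{e:MS}, because a fractional power can absorb a source that is linear in the unknown.

We apply this scheme to $|\nabla \varphi|$. For $d \geq 2$ the slope does not solve a scalar conservation law, so both ingredients must be replaced. We truncate at the level $k$ by taking the smallest $k$-Lipschitz function above $\varphi$. In place of the velocity averaging used in \cite{silvestre2019}, we use the classical semiconcavity estimate for Hamilton--Jacobi equations (see \cite{cannarsa2004}). The outcome is Theorem \ref{t:degiorgi}. It says, roughly, that the slope is at most the square root of the size of the source, times a logarithm. Since $\Lambda \varphi$ is at most the slope times another logarithm, the estimate closes.

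There are several related ideas in the literature. De Giorgi's method was applied to Hamilton--Jacobi equations in \cite{chan2014}, where the solution itself is truncated and the conclusion is H\"older continuity. Our truncations are controlled by comparing the solution with its translates, as in the modulus of continuity arguments of \cite{kiselev2007} and \cite{ibdah2021}. The logarithmic loss has a precedent in \cite{khanin2005}, where it is shown that action minimizers in a bounded time dependent potential can reach logarithmically large velocities.

Theorems \ref{t:intro-speed} and \ref{t:intro-attractor} combine the bounds from Theorem \ref{t:intro-global} with a second truncation argument, now in frequency. In one dimension, the part of $e^{-\varphi/2}$ above any given frequency solves a closed linear equation with bounded coefficients. This holds for all solutions, and the invariance of $\mathcal P_n$ is a special case of it.

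The iteration is prepared in Sections \ref{s:scaling} to \ref{s:gain} and carried out in Section \ref{s:degiorgi}. We prove Theorem \ref{t:intro-global} in Sections \ref{s:global} and \ref{s:periodic}, Theorem \ref{t:intro-speed} in Section \ref{s:speed}, and Theorem \ref{t:intro-attractor} in Section \ref{s:attractor}.

\section{Preliminaries}
\label{s:preliminaries}

\subsection{The operator $\Lambda$}

We use the formula
\begin{equation} \label{e:Lambda}
\Lambda w(x) = c_d \int_{\R^d} \frac{2w(x) - w(x+z) - w(x-z)}{|z|^{d+1}} \dd z.
\end{equation}

\begin{lemma} \label{l:heat}
For any bounded function $h$ and $s>0$,
\begin{equation} \label{e:heat1}
\|\Lambda e^{s\Delta} h\|_{L^\infty} \leq C s^{-1/2} \|h\|_{L^\infty}, \qquad [\Lambda e^{s\Delta} h]_{1/2} \leq C s^{-3/4} \|h\|_{L^\infty}.
\end{equation}
If $\|\nabla h\|_{L^\infty} \leq M$ and $\osc h \leq A$, with $A \geq 3$, then for $s = M^{-2}$,
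\begin{equation} \label{e:heat2}
\|\Lambda e^{s\Delta} h\|_{L^\infty} \leq C M \log A.
\end{equation}
\end{lemma}

\begin{proof}
Let $w = e^{s\Delta} h$, so that $\|D^j w\|_{L^\infty} \leq C s^{-j/2} \|h\|_{L^\infty}$ for $j \leq 3$. The numerator in \eqref{e:Lambda} is bounded by $C \|h\|_{L^\infty} \min(|z|^2/s,1)$, which gives the first inequality. The same computation for $\nabla w$ gives $\|\nabla \Lambda w\|_{L^\infty} \leq C s^{-1} \|h\|_{L^\infty}$, and the second inequality follows by interpolation.

In the case of \eqref{e:heat2}, we have $\|\nabla w\|_{L^\infty} \leq M$, $\|D^2 w\|_{L^\infty} \leq CM^2$ and $\osc w \leq A$. Hence
\[ |\Lambda w| \leq C \int_0^\infty \min(M^2 \rho^2, M\rho, A) \frac{\dd \rho}{\rho^2} = CM(2+\log A). \qedhere \]
\end{proof}

\subsection{Local solutions}

For a solution $\varphi$ of \eqref{e:MS-forced}, we define
\begin{equation} \label{e:m}
m(t) := \|\nabla \varphi(t)\|_{L^\infty} + \|\Lambda \varphi(t)\|_{L^\infty}^{1/2}.
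\end{equation}
We will use Duhamel's formula
\begin{equation} \label{e:duhamel}
\varphi(t) = e^{\tau \Delta} \varphi(t-\tau) + \int_0^\tau e^{s\Delta} h(t-s) \dd s, \qquad h := \Lambda \varphi + g - \frac 12 |\nabla \varphi|^2.
\end{equation}
Note that $|h| \leq m^2+1$.

\begin{prop} \label{p:local}
Under Assumption \ref{a:data}, the problem \eqref{e:MS-forced} has a unique smooth solution on a maximal interval $[0,T^*)$. If $T^* < \infty$, then $m(t)$ is unbounded as $t \to T^*$.
\end{prop}

\begin{proof}
This is the usual semilinear theory. Let $X$ be the space of bounded functions with a bounded $C^{1/2}$ gradient. By \eqref{e:Lambda}, $\Lambda$ is bounded from $X$ to $L^\infty$, so the map $\varphi \mapsto h$ is Lipschitz from bounded subsets of $X$ to $L^\infty$. Moreover, $\|e^{s\Delta} h\|_X \leq C(1+s^{-3/4}) \|h\|_{L^\infty}$. The contraction principle gives a unique solution of \eqref{e:duhamel}, bounded in $X$, on an interval whose length depends only on $\|\varphi_0\|_X$.

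Difference quotients in $x$ solve a linear integral equation of the same type. Gronwall's inequality then bounds the space derivatives of each order in turn, and the equation bounds the time derivatives. Finally, if $m$ is bounded on a finite interval $[0,T^*)$, then \eqref{e:duhamel} shows that $\|\varphi(t)\|_X$ is bounded there, and the solution can be continued.
\end{proof}

\subsection{The Hamilton--Jacobi equation with a source}

Until the end of Section \ref{s:degiorgi}, we treat the source as given and we study smooth solutions of
\begin{equation} \label{e:HJ}
\psi_t + \frac 12 |\nabla \psi|^2 = \nu \Delta \psi + f.
\end{equation}
Here $\nu>0$ is arbitrary, and no constant will depend on it.

If $f$ and the initial value are smooth, then \eqref{e:HJ} has a smooth solution for as long as $f$ is defined. Indeed, the Hopf--Cole transform $Z = e^{-\psi/(2\nu)}$ turns it into the linear equation $Z_t = \nu \Delta Z - fZ/(2\nu)$, whose solution stays between two positive constants on bounded intervals of time.

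\begin{lemma} \label{l:comparison}
Let $\psi_1$ and $\psi_2$ be smooth solutions of \eqref{e:HJ} with sources $f_1$ and $f_2$. Then, for $t_1 \leq t_2$,
\[ \sup_x (\psi_1-\psi_2)(t_2,x) \leq \sup_x (\psi_1-\psi_2)(t_1,x) + \int_{t_1}^{t_2} \sup_x (f_1-f_2)(s,x) \dd s. \]
\end{lemma}

\begin{proof}
The difference solves a linear parabolic equation with the bounded drift $(\nabla \psi_1 + \nabla \psi_2)/2$ and the source $f_1-f_2$. We apply the maximum principle for bounded solutions.
\end{proof}

\subsection{Notation}
\begin{itemize}
\item Norms, derivatives $\nabla$ and $D^2$, and $\osc = \sup - \inf$ refer to the variable $x$.
\item $[f]_\beta = \sup_{x \neq y} |f(x)-f(y)|/|x-y|^\beta$.
\item Up to Section \ref{s:periodic}, $C$ is a constant that depends only on $d$. From Section \ref{s:frequency} on, it may also depend on $L$ and on the solution.
\item For an $L$-periodic function $w$ of one variable, $\avg{w}$ is its mean, $\|w\|_2^2 = \avg{|w|^2}$, and its Fourier coefficients are $w_n = \avg{w e^{-i\kappa n x}}$.
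\end{itemize}

\section{Scaling}
\label{s:scaling}

The equation \eqref{e:MS} has no scaling symmetry. However, the class of equations \eqref{e:HJ} is preserved by two independent dilations, one for lengths and one for slopes. For $r, \lambda > 0$, let
\begin{equation} \label{e:scaling}
\tilde \psi(t,x) = \frac 1 {\lambda r} \psi \left( \frac{rt}{\lambda}, rx \right), \qquad \tilde f(t,x) = \frac 1 {\lambda^2} f \left( \frac{rt}{\lambda}, rx \right).
\end{equation}
If $\psi$ solves \eqref{e:HJ} in $[0,T]$, then $\tilde \psi$ solves it in $[0,\lambda T/r]$, with source $\tilde f$ and viscosity $\nu/(\lambda r)$. At corresponding times,
\[ \|\nabla \tilde \psi\|_{L^\infty} = \frac{\|\nabla \psi\|_{L^\infty}}{\lambda}, \qquad \osc \tilde \psi = \frac{\osc \psi}{\lambda r}, \qquad [\tilde f]_\beta = \frac{r^\beta [f]_\beta}{\lambda^2}. \]
We are free to use both parameters because our estimates are uniform in $\nu$.

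\section{Truncations of the slope}
\label{s:truncations}

The smallest $k$-Lipschitz function above a bounded function $\psi$ is $x \mapsto \sup_y (\psi(x+y) - k|y|)$. We measure the part of the slope that exceeds $k$ by the distance between this function and $\psi$.

\begin{defn} \label{d:excess}
For $k \geq 0$ and $\psi : \R^d \to \R$ bounded, let
\[ D_k(\psi) := \sup_{x,y \in \R^d} \big( \psi(x+y) - \psi(x) - k|y| \big). \]
\end{defn}

This quantity is nonnegative and nonincreasing in $k$. We have $D_0(\psi) = \osc \psi$, and $D_k(\psi) = 0$ if and only if $\psi$ is $k$-Lipschitz. It is also clear that
\begin{equation} \label{e:D-stable}
|D_k(\psi) - D_k(w)| \leq 2 \|\psi - w\|_{L^\infty}.
\end{equation}
When $d=1$ and $u = \psi_x$, we have $D_k(\psi) \leq \int (|u|-k)_+ \dd x$. Integrals of this kind are what is iterated in \cite{silvestre2019}.

The next lemma plays the role of the fact that $(u-k)_+$ is a subsolution.

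\begin{lemma} \label{l:truncation}
Let $w$ be a smooth solution of \eqref{e:HJ} in $[t,t+\tau]$, with $|\nabla f| \leq G$. Then, for every $k \geq 0$,
\[ D_{k+G\tau}(w(t+\tau)) \leq D_k(w(t)). \]
\end{lemma}

\begin{proof}
Fix $y \in \R^d$. The translate $w(\cdot,\cdot+y)$ solves \eqref{e:HJ} with a source that differs from $f$ by at most $G|y|$. By Lemma \ref{l:comparison},
\[ w(t+\tau,x+y) - w(t+\tau,x) \leq D_k(w(t)) + k|y| + G\tau |y|. \qedhere \]
\end{proof}

\section{Regularization estimates for truncations}
\label{s:gain}

The convexity of the nonlinearity produces a one-sided bound on second derivatives. The estimate is classical, and we include its short proof.

\begin{lemma} \label{l:semiconcave}
Let $w$ be a smooth solution of \eqref{e:HJ} in $[t,t+\tau]$, with $D^2 f \leq K^2 I$ for some $K \geq 0$. Then $D^2 w(t+\tau) \leq (\tau^{-1} + K) I$.
\end{lemma}

\begin{proof}
We take $t=0$. For a unit vector $e$, let $q = \partial_{ee} w$. Differentiating the equation twice and using $|\nabla \partial_e w|^2 \geq q^2$, we get
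\[ q_t + \nabla w \cdot \nabla q - \nu \Delta q + q^2 \leq K^2. \]
The function $p(s) = (s+\eps)^{-1} + K$ satisfies $p' + p^2 \geq K^2$, and $q(0,\cdot) \leq p(0)$ if $\eps>0$ is small. Thus $z = q-p$ is initially nonpositive and satisfies $z_t + \nabla w \cdot \nabla z - \nu \Delta z + (q+p) z \leq 0$, with bounded coefficients. Therefore $z \leq 0$.
\end{proof}

For a semiconcave function, the quantity $D_k$ controls the slope pointwise.

\begin{lemma} \label{l:interpolation}
If $w$ is smooth and $D^2 w \leq \Gamma I$ with $\Gamma>0$, then $\|\nabla w\|_{L^\infty} \leq k + \sqrt{2\Gamma D_k(w)}$ for every $k \geq 0$.
\end{lemma}

\begin{proof}
Suppose that $\nabla w(x) = (k+a) e$, with $|e|=1$ and $a>0$. For $s = a/\Gamma$, Taylor's formula gives
\[ D_k(w) \geq w(x) - w(x-se) - ks \geq as - \frac{\Gamma s^2}2 = \frac{a^2}{2\Gamma}. \qedhere \]
\end{proof}

We now combine the three lemmas into one step of the iteration. It requires no bound on the derivatives of $f$.

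\begin{cor} \label{c:step}
Let $r, \delta>0$ and $\tau = r/\delta$. Let $\psi$ be a smooth solution of \eqref{e:HJ} in $[t,t+\tau]$. Assume that in this interval
\[ |f(s,x) - f(s,y)| \leq \delta^2 \qquad \text{whenever } |x-y| \leq r. \]
There is a constant $C_0$, depending only on $d$, such that for every $k \geq 0$,
\[ D_k(\psi(t)) \leq 6 r \delta \qquad \text{implies} \qquad D_{k+C_0 \delta}(\psi(t+\tau)) \leq 2 r \delta. \]
\end{cor}

\begin{proof}
Let $f_r$ be the convolution of $f$, in $x$, with a standard mollifier supported in the ball of radius $r$. Then
\[ |f-f_r| \leq \delta^2, \qquad |\nabla f_r| \leq C \delta^2/r, \qquad |D^2 f_r| \leq C \delta^2/r^2. \]
Let $w$ solve \eqref{e:HJ} with source $f_r$ and $w(t) = \psi(t)$. Lemma \ref{l:comparison} gives
\begin{equation} \label{e:close}
\|\psi(t+\tau) - w(t+\tau)\|_{L^\infty} \leq \tau \delta^2 = r\delta.
\end{equation}
By Lemma \ref{l:truncation}, $D_{k+C\delta}(w(t+\tau)) \leq 6r\delta$. By Lemma \ref{l:semiconcave}, $D^2 w(t+\tau) \leq C(\delta/r) I$. Hence Lemma \ref{l:interpolation} gives
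\[ \|\nabla w(t+\tau)\|_{L^\infty} \leq k + C\delta + \sqrt{12 C \delta^2} =: k + C_0 \delta. \]
This means that $D_{k+C_0\delta}(w(t+\tau)) = 0$. We conclude using \eqref{e:D-stable} and \eqref{e:close}.
\end{proof}

\section{De Giorgi iteration}
\label{s:degiorgi}

The following theorem bounds the slope by fractional powers of the oscillation and of the source. It is our counterpart of \cite[Theorem 6.1]{silvestre2019}. We keep track of the dependence on $\beta$, since we will choose $\beta$ small.

\begin{thm} \label{t:degiorgi}
Let $\beta \in (0,1]$ and let $\psi$ be a smooth solution of \eqref{e:HJ} in $[0,T]$. Assume that $\osc \psi(t) \leq A$ and $[f(t)]_\beta \leq H$ for all $t \in [0,T]$. Then
\[ \|\nabla \psi(T)\|_{L^\infty} \leq C \left( \sqrt{\frac AT} + \frac 1\beta \big( H A^\beta \big)^{\frac 1 {2+\beta}} \right), \]
where $C$ depends only on $d$.
\end{thm}

\begin{proof}
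Let us first assume that $A = 1$ and $T \geq 4$. We claim that
\begin{equation} \label{e:normalized}
\|\nabla \psi(T)\|_{L^\infty} \leq C \big( 1 + \sqrt H / \beta \big).
\end{equation}
For $j \geq 0$, we define
\begin{align*}
r_j &:= 2^{-j}, & \delta_j &:= (H r_j^\beta + r_j)^{1/2}, \\
k_j &:= C_0 \sum_{i<j} \delta_i, & t_j &:= T - \sum_{i \geq j} r_i/\delta_i.
\end{align*}
Since $r_i/\delta_i \leq 2^{-i/2}$ and $\sum_{i \geq 0} 2^{-i/2} < 4$, the times $t_j$ lie in $[0,T]$ and increase to $T$. The levels $k_j$ increase to
\[ k_\infty \leq C_0 \sum_{i \geq 0} \big( \sqrt H \, 2^{-i\beta/2} + 2^{-i/2} \big) \leq C \big( 1 + \sqrt H/\beta \big). \]

We show by induction that
\[ D_{k_j}(\psi(t_j)) \leq 6 r_j \delta_j. \]
For $j=0$, this holds because $D_0(\psi(t_0)) \leq 1$ and $r_0 \delta_0 \geq 1$. Suppose that it holds for some $j$. Since $H r_j^\beta \leq \delta_j^2$, we can apply Corollary \ref{c:step} with $r = r_j$ and $\delta = \delta_j$. Using $\delta_j \leq \sqrt 2 \, \delta_{j+1}$, we obtain
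\[ D_{k_{j+1}}(\psi(t_{j+1})) \leq 2 r_j \delta_j \leq 4\sqrt 2 \, r_{j+1} \delta_{j+1} \leq 6 r_{j+1} \delta_{j+1}. \]
It follows that $D_{k_\infty}(\psi(t_j)) \to 0$. By \eqref{e:D-stable}, $D_{k_\infty}(\psi(T)) = 0$, and \eqref{e:normalized} is proved.

In the general case we may assume $A>0$. We apply the scaling \eqref{e:scaling} with
\[ \lambda_1 := (HA^\beta)^{\frac 1 {2+\beta}}, \qquad \lambda := \lambda_1 + 2\sqrt{A/T}, \qquad r := A/\lambda. \]
Then $\osc \tilde \psi \leq 1$, the time interval has length $\lambda^2 T/A \geq 4$, and $[\tilde f]_\beta \leq (\lambda_1/\lambda)^{2+\beta} \leq (\lambda_1/\lambda)^2$. From \eqref{e:normalized} we get $\|\nabla \psi(T)\|_{L^\infty} \leq C(\lambda + \lambda_1/\beta)$, which is the desired inequality.
\end{proof}

\begin{remark}
When $d=1$ and $f=0$, Theorem \ref{t:degiorgi} contains the familiar decay $\|u(T)\|_{L^\infty} \leq C (\|u(0)\|_{L^1}/T)^{1/2}$ for the Burgers equation. No smoothing by the viscosity was used in its proof. We will need the Laplacian in \eqref{e:MS} only to control $\Lambda \varphi$ at small scales.
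\end{remark}

\section{Global regularity}
\label{s:global}

We return to \eqref{e:MS-forced}, under Assumption \ref{a:data}. We regard it as \eqref{e:HJ} with $\nu=1$ and $f = \Lambda \varphi + g$. We first estimate this source in terms of the function $m$ from \eqref{e:m}.

\begin{lemma} \label{l:source}
Let $M \geq 1$ and $A \geq 3$. If $m \leq M$ and $\osc \varphi \leq A$ in the interval $[t-M^{-2},t]$, then
\[ \|\Lambda \varphi(t)\|_{L^\infty} \leq C M \log A, \qquad [\Lambda \varphi(t)]_{1/2} \leq C A M^{3/2}. \]
\end{lemma}

\begin{proof}
We apply $\Lambda$ to \eqref{e:duhamel} with $\tau = M^{-2}$. Subtracting a constant from $\varphi$, we may assume that $\|\varphi(t-\tau)\|_{L^\infty} \leq A$. Since $|h| \leq 2M^2$, Lemma \ref{l:heat} gives
\[ \|\Lambda \varphi(t)\|_{L^\infty} \leq CM \log A + C \tau^{1/2} M^2, \qquad [\Lambda \varphi(t)]_{1/2} \leq C \tau^{-3/4} A + C \tau^{1/4} M^2. \qedhere \]
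\end{proof}

Together with Theorem \ref{t:degiorgi}, this bounds the slope in terms of the oscillation alone.

\begin{prop} \label{p:slope}
Let $\varphi$ be a smooth solution of \eqref{e:MS-forced} in $[0,T]$. Assume that $\osc \varphi(t) \leq A$ for all $t \in [0,T]$, with $A \geq 3$. Let $B(t) = \sqrt{A/t} + \log^3 A$. Then, for $t \in (0,T]$,
\[ m(t) \leq C B(t), \qquad \|\Lambda \varphi(t)\|_{L^\infty} \leq C B(t) \log A. \]
\end{prop}

\begin{proof}
Let $K$ be the supremum of $m/B$ in $(0,T]$. We want to bound $K$, so we may assume that $K \geq 1$. Since $m$ is continuous in $[0,T]$ and $B(t) \to \infty$ as $t \to 0$, the supremum is attained at some $t_0 > 0$. Let
\[ M := 2m(t_0) = 2K B(t_0) \geq 2. \]
In $[t_0/2,t_0]$ we have $m \leq K B(t_0/2) \leq M$. Moreover, $M^{-2} \leq t_0/4$. Therefore Lemma \ref{l:source} applies at every $t \in [3t_0/4,t_0]$. At these times, $f = \Lambda \varphi + g$ satisfies
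\[ \|f\|_{L^\infty} \leq CM \log A, \qquad [f]_{1/2} \leq C (AM)^2. \]
We choose $\beta = 1/(2 \log (AM))$. Then $\beta < 1/2$ and $(AM)^\beta = e^{1/2}$, so that
\[ [f]_\beta \leq \big( 2\|f\|_{L^\infty} \big)^{1-2\beta} [f]_{1/2}^{2\beta} \leq CM \log A. \]
We apply Theorem \ref{t:degiorgi} in $[3t_0/4,t_0]$. Since $A^\beta \leq e^{1/2}$ and $M \log A \geq 1$, it gives
\[ \|\nabla \varphi(t_0)\|_{L^\infty} \leq C \left( \sqrt{A/t_0} + (M \log A)^{1/2} \log(AM) \right). \]
The right hand side also bounds $\|\Lambda \varphi(t_0)\|_{L^\infty}^{1/2}$. So, with a larger constant, it bounds $M = 2m(t_0)$. By Young's inequality,
\[ M \leq C \left( \sqrt{A/t_0} + \log A \, \log^2(AM) \right) \leq C B(t_0) + C \log^3 M. \]
The last term is at most $M/2$ plus a constant, and $B \geq 1$. Thus $M \leq C B(t_0)$, that is, $K \leq C$.

For the second inequality, fix $t$ and let $M = 2 \max(K,1) B(t)$. Then $m \leq M$ in $[t/2,t]$ and $M^{-2} \leq t/2$, so we can apply Lemma \ref{l:source}.
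\end{proof}

It remains to see that the oscillation cannot grow too fast.

\begin{proof}[Proof of global existence and of \eqref{e:bound-whole-space}]
Let $\varphi$ be the solution from Proposition \ref{p:local}. Fix $t \in (0,T^*)$ and let $A = 3 + \sup_{s \leq t} \osc \varphi(s)$. We compare $\varphi$ with constants using Lemma \ref{l:comparison}, and then we apply Proposition \ref{p:slope} in $[0,t]$. This gives
\[ A \leq A_0 + 2\int_0^t \big( \|\Lambda \varphi(s)\|_{L^\infty} + 1 \big) \dd s \leq A_0 + C \sqrt{At} \, \log A + C t \log^4 A. \]
By Young's inequality,
\begin{equation} \label{e:A}
A \leq 2A_0 + C t \log^4 A.
\end{equation}
Since $\log^4 A \leq C \sqrt A$, we deduce $\sqrt A \leq C(A_0+t)$, and so $\log A \leq C \log(A_0+t)$. Using this and \eqref{e:A} in Proposition \ref{p:slope}, we find
\[ m(t) \leq C \left( \sqrt{A_0/t} + \log^3(A_0+t) \right). \]
This implies \eqref{e:bound-whole-space}, and Proposition \ref{p:local} shows that $T^* = \infty$.
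\end{proof}

\section{Large time bounds for periodic solutions}
\label{s:periodic}

If the data are $L$-periodic, then so is the solution, by uniqueness. Its oscillation is then at most $\sqrt d \, L \|\nabla \varphi\|_{L^\infty}$. This allows us to remove the dependence on the initial value.

\begin{prop} \label{p:periodic}
Let $\varphi$ be a smooth solution of \eqref{e:MS-forced} with period $L \geq 3$, and let Assumption \ref{a:data} hold. Then $m(t) \leq C(L/t + \log^3 L)$ for all $t>0$, and $\|\Lambda \varphi(t)\|_{L^\infty} \leq C \log^4 L$ for all $t \geq L$.
\end{prop}

\begin{proof}
Fix $T>0$ and let $K$ be the supremum of $m(t)/(L/t + \log^3 L)$ in $(0,T]$. As before, we may assume that $K \geq 1$ and that it is attained at some $t_0$. Let $M = 2m(t_0) \geq 2$. In $[t_0/2,t_0]$ we have $m \leq M$ and $\osc \varphi \leq \sqrt d \, LM$. Proposition \ref{p:slope}, with initial time $t_0/2$, gives
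\[ M \leq C \left( \sqrt{LM/t_0} + \log^3 (LM) \right). \]
Hence $M \leq C(L/t_0 + \log^3 L + \log^3 M)$. Absorbing the last term, we get $K \leq C$, with a constant independent of $T$.

If $t \geq L$, we now know that $\osc \varphi \leq CL \log^3 L$ in $[t-L/2,t]$. The bound for $\Lambda \varphi(t)$ is the second inequality of Proposition \ref{p:slope}, applied in this interval.
\end{proof}

By Lemma \ref{l:comparison}, it follows that $\|\varphi(t)\|_{L^\infty} \leq \|\varphi(L)\|_{L^\infty} + C(t-L) \log^4 L$ for $t \geq L$. This proves \eqref{e:bound-periodic} and completes the proof of Theorem \ref{t:intro-global}.

\section{Truncations in frequency}
\label{s:frequency}

In the rest of the article, $d=1$ and $\varphi$ is a smooth $L$-periodic solution of \eqref{e:MS}. It is defined either for $t \geq 0$ or for all $t \in \R$. In both cases, $\varphi_x$ and $\Lambda \varphi$ are bounded uniformly in time by Proposition \ref{p:periodic}. In the second case, we apply that proposition with initial time $t-L$. We define
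\[ Z := e^{-\varphi/2}, \qquad b := -\frac 12 (\Lambda \varphi + i \varphi_x), \qquad b_* := \sup_{t,x} |b| < \infty. \]
For $n \geq 0$, we also define
\[ \sigma_n := \kappa n (1-\kappa n), \qquad \Pi_n Z := \sum_{j \geq n} Z_j e^{i\kappa j x}, \qquad E_n(t) := \|\Pi_n Z(t)\|_2. \]

Averaging \eqref{e:MS} over a period, we get
\begin{equation} \label{e:mean}
\frac{\mathrm d}{\mathrm d t} \avg{\varphi} = -\frac 12 \avg{\varphi_x^2} \leq 0.
\end{equation}
Since $Z$ is real, $\frac 12 \|Z\|_2^2 \leq E_0^2 \leq \|Z\|_2^2$. Since $\osc \varphi$ is bounded, it follows that
\begin{equation} \label{e:comparable}
C^{-1} e^{-\avg{\varphi}/2} \leq Z \leq C e^{-\avg{\varphi}/2}, \qquad C^{-1} e^{-\avg{\varphi}/2} \leq E_0 \leq C e^{-\avg{\varphi}/2}.
\end{equation}

The next lemma says that each Fourier mode of $Z$ is driven only by the higher modes, through the bounded coefficient $b$.

\begin{lemma} \label{l:triangular}
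For every $n \geq 0$ and $s \leq t$,
\begin{align}
|Z_n'(t) - \sigma_n Z_n(t)| &\leq b_* E_{n+1}(t), \label{e:mode} \\
E_n(t) &\leq \exp \Big( \big( b_* + \max_{j \geq n} \sigma_j \big) (t-s) \Big) E_n(s). \label{e:tail}
\end{align}
\end{lemma}

\begin{proof}
We have $Z_{xx} = -\frac 12 (\varphi_{xx} - \frac 12 \varphi_x^2) Z$ and $b = (\Lambda + i\partial_x) \log Z$. Thus \eqref{e:MS} is equivalent to
\begin{equation} \label{e:Z}
Z_t = Z_{xx} + Z \Lambda \log Z = Z_{xx} - i Z_x + bZ.
\end{equation}
The operator $\Lambda + i \partial_x$ multiplies the $j$th Fourier coefficient by $\kappa(|j|-j)$. Therefore $b$ has only strictly negative frequencies, and
\begin{equation} \label{e:triangular}
(bZ)_n = \sum_{j \geq 1} b_{-j} Z_{n+j}.
\end{equation}
In particular, $(bZ)_n = (b \, \Pi_{n+1} Z)_n$ and $\Pi_n(bZ) = \Pi_n (b \, \Pi_n Z)$. The operator $\partial_{xx} - i\partial_x$ multiplies the $n$th coefficient by $\sigma_n$. The first identity then gives \eqref{e:mode}. The second one gives
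\[ \frac 12 \frac{\mathrm d}{\mathrm dt} E_n^2 \leq \sum_{j \geq n} \sigma_j |Z_j|^2 + b_* E_n^2, \]
and \eqref{e:tail} follows.
\end{proof}

Since $\sigma_j \to -\infty$, the truncations at very high frequencies decay as fast as we wish. We now descend from these frequencies, one at a time.

\begin{lemma} \label{l:alternative}
Let $n \geq 0$, and let $\mu \in \R$ be different from all the $\sigma_j$. Then one of the following holds as $t \to +\infty$.
\begin{enumerate}
\item $E_n(t) = O(e^{\mu t})$.
\item There are $j \geq n$ and $c \neq 0$ such that $\sigma_j > \mu$ and $Z_j(t) = c e^{\sigma_j t} + O(e^{\mu t})$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{e:tail}, $E_j = O(e^{\mu t})$ for all large $j$. If (1) fails, there is a largest $j \geq n$ for which $E_j$ is not $O(e^{\mu t})$. Then $E_{j+1}$ is $O(e^{\mu t})$, while $Z_j$ is not. By \eqref{e:mode},
\[ \big( e^{-\sigma_j t} Z_j \big)' = O \big( e^{(\mu - \sigma_j) t} \big). \]
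If $\sigma_j < \mu$, integrating from $0$ to $t$ gives $Z_j = O(e^{\mu t})$, which is false. So $\sigma_j > \mu$. Then $e^{-\sigma_j t} Z_j$ has a limit $c$, and integrating from $t$ to $\infty$ gives $Z_j = c e^{\sigma_j t} + O(e^{\mu t})$. Finally, $c \neq 0$ because $Z_j$ is not $O(e^{\mu t})$.
\end{proof}

\begin{remark}
For a finite triangular system with bounded coefficients and constant diagonal, it is classical that the Lyapunov exponents are the diagonal entries. Lemma \ref{l:alternative} is that argument, started at a high frequency by \eqref{e:tail}. The size of $b_*$ affects the constants but not the exponents. This is why a bound that grows with $L$ leads to a speed that does not.
\end{remark}

\section{The speed of the flame}
\label{s:speed}

By \eqref{e:comparable}, the speed is twice the exponential growth rate of $E_0$. We compute this rate using Lemma \ref{l:alternative}.

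\begin{proof}[Proof of Theorem \ref{t:intro-speed}]
Let $\gamma = \limsup_{t \to \infty} t^{-1} \log E_0(t)$. Since $\varphi_x$ is bounded, \eqref{e:mean} and \eqref{e:comparable} show that $0 \leq \gamma < \infty$. We pick $\mu < \gamma$ so that no $\sigma_j$ lies in $[\mu,\gamma)$, and we apply Lemma \ref{l:alternative} to $E_0$. The first alternative contradicts the definition of $\gamma$. So there is an index $n$ with $\sigma_n > \mu$ such that $e^{-\sigma_n t} Z_n(t)$ has a nonzero limit. By the choice of $\mu$, we have $\sigma_n \geq \gamma$. Thus
\[ \liminf_{t \to \infty} t^{-1} \log E_0(t) \geq \sigma_n \geq \gamma. \]
Hence $t^{-1} \log E_0(t)$ converges to $\gamma = \sigma_n$. By \eqref{e:comparable}, $-\varphi(t,x)/t \to 2\sigma_n$ uniformly in $x$, and \eqref{e:mean} gives the second formula for $V$. Since $\sigma_n \geq 0$, either $n \leq N$ or $\kappa n = 1$. In the latter case $\sigma_n = \sigma_0$, so $V$ is always one of the listed values.

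The value $0$ is attained by constants. For $1 \leq n \leq N$, consider the solution with $Z(0,x) = 2 + \cos (\kappa n x)$. By \eqref{e:tail}, $E_{n+1}$ vanishes for all $t \geq 0$. By uniqueness, the solution has period $L/n$, so $Z_j = 0$ for $0<j<n$. Then \eqref{e:mode} gives $E_1 = |Z_n| = \frac 12 e^{\sigma_n t}$ and $|Z_0'| \leq \frac 12 b_* e^{\sigma_n t}$. Since $\sigma_n > 0$, we see that $E_0$ is comparable to $e^{\sigma_n t}$, and $V = 2\sigma_n$.
\end{proof}

\section{Pole solutions and the attractor}
\label{s:attractor}

By the Fej\'er--Riesz factorization, the positive trigonometric polynomials of degree at most $n$ are exactly the positive multiples of products of at most $n$ factors $\cosh(\kappa y_j) - \cos \kappa(x-x_j)$ with $y_j>0$. In view of \eqref{e:poles}, $\varphi(t) \in \mathcal P_n$ if and only if $E_{n+1}(t) = 0$. The three propositions below make up Theorem \ref{t:intro-attractor}.

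\begin{prop} \label{p:eternal}
If $\varphi$ is defined for all $t \in \R$, then $\varphi(t) \in \mathcal P_N$ for every $t$.
\end{prop}

\begin{proof}
By \eqref{e:mean} and \eqref{e:comparable}, $Z$ and $E_0$ stay bounded as $t \to -\infty$. If $n$ is large, the exponent in \eqref{e:tail} is negative. Letting $s \to -\infty$, we get $E_n \equiv 0$ for these $n$.

Now let $n$ be the largest index for which $Z_n$ is not identically zero. We may assume that $n \geq 1$, and we must show that $\sigma_n > 0$. By \eqref{e:mode}, $Z_n(t) = c e^{\sigma_n t}$ with $c \neq 0$. Since this is bounded as $t \to -\infty$, we have $\sigma_n \geq 0$.

Suppose that $\sigma_n = 0$. Then $E_0 \geq |c|$, so $\avg{\varphi}$ is bounded in $(-\infty,0]$ by \eqref{e:comparable}. By \eqref{e:mean}, $\|\varphi_x\|_2 \to 0$ along some sequence of times tending to $-\infty$. This is impossible, because
\[ \kappa n |c| = |(Z_x)_n| \leq \frac 12 \|Z\|_{L^\infty} \|\varphi_x\|_2. \qedhere \]
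\end{proof}

\begin{prop} \label{p:dimension}
The Hausdorff dimension of $\mathcal A_L$ is $2N$.
\end{prop}

\begin{proof}
Let $\mathcal O$ be the set of positive trigonometric polynomials of degree at most $N$ and mean one. It is an open subset of an affine space of real dimension $2N$. The map $\Psi(Y) = -2Y_x/Y$ is locally Lipschitz on $\mathcal O$. Its inverse sends $u$ to the multiple of $\exp(-\frac 12 \int_0^x u)$ that has mean one, and it is also locally Lipschitz in the uniform norm. So $\Psi$ preserves Hausdorff dimension. By Proposition \ref{p:eternal}, $\mathcal A_L \subset \Psi(\mathcal O)$. It is enough to show that $\Psi(Y) \in \mathcal A_L$ for all $Y \in \mathcal O$ close to $1$.

Let $G(Y) = Y_{xx} + Y \Lambda \log Y$. For $Y \in \mathcal O$, the function $G(Y)$ is real, and the identities \eqref{e:Z} and \eqref{e:triangular} show that it has no frequencies above $N$. Thus it is a trigonometric polynomial of degree at most $N$, and
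\[ Y' = G(Y) - \avg{G(Y)} \, Y \]
is an ordinary differential equation in $\mathcal O$ with a smooth vector field. It has the equilibrium $Y=1$, where its linearization is $\partial_{xx} + \Lambda$. The eigenvalues are $\sigma_1, \dots, \sigma_N$, and they are all positive. Hence every $Y \in \mathcal O$ close to $1$ is the value at $t=0$ of a trajectory $Y(t)$ defined for all $t \leq 0$.

Since $G(cY) = cG(Y)$ for $c>0$, the function $Z(t) = Y(t) \exp \int_0^t \avg{G(Y(s))} \dd s$ solves \eqref{e:Z} for $t \leq 0$. So $\varphi = -2 \log Z$ solves \eqref{e:MS} for $t \leq 0$, and it extends to $t>0$ by Theorem \ref{t:intro-global}. Its slope at $t=0$ is $\Psi(Y)$.
\end{proof}

\begin{prop} \label{p:attraction}
Assume that $L$ is not a multiple of $2\pi$, so that $\sigma_{N+1} < 0$. For every $\mu \in (\sigma_{N+1},0)$, the uniform distance from $\varphi(t)$ to $\mathcal P_N$ is $O(e^{\mu t/2})$ as $t \to \infty$.
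\end{prop}

\begin{proof}
We have $\sigma_j \geq 0$ for $j \leq N$ and $\sigma_j < \mu$ for $j \geq N+1$. Thus Lemma \ref{l:alternative} gives $E_{N+1} = O(e^{\mu t})$. We write $Z = Y + R + \overline R$, where $R = \Pi_{N+1} Z$ and $Y$ is a real trigonometric polynomial of degree at most $N$. Let $z(t) = \min_x Z(t,x)$. By \eqref{e:mean} and \eqref{e:comparable}, $z$ is bounded below by a positive constant for $t \geq 0$, and $\|R_x\|_2 \leq \|Z_x\|_2 \leq Cz$. Since $R$ has mean zero,
\[ \|R\|_{L^\infty} \leq C \|R\|_2^{1/2} \|R_x\|_2^{1/2} \leq C e^{\mu t/2} z^{1/2} \leq C e^{\mu t/2} z. \]
Therefore $Y/Z = 1 + O(e^{\mu t/2})$ uniformly in $x$. For large $t$, the polynomial $Y$ is positive, the function $-2 \log Y$ belongs to $\mathcal P_N$, and $\|\varphi + 2 \log Y\|_{L^\infty} \leq C e^{\mu t/2}$.
\end{proof}

\end{document}
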